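\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{slashed}
\begin{document}
\begin{center}
{\large {\bf Analysis of the total fall-apart widths of the vector hidden-charm tetraquark states and the $Y(4660)$ via the QCD sum rules}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Motivated by a recent prediction of $61.5\pm7.3\,\rm{MeV}$ for the width of the $Y(4660)$ as a $[sc][\bar{s}\bar{c}]$ state, we solve the underlying three-point QCD sum rules in closed form for every derivative-free vector or antisymmetric tensor diquark-antidiquark current. Using quark-hadron duality, we sum over all two-meson channels and express the total width through the two-point spectral density. We prove two inequalities for the perturbative density, which give an open-charm width above $0.8\,\rm{GeV}$ for every such current, including arbitrary mixtures within each class. We also show that the quoted prediction lacks a factor $M_Y^2$ and contains a channel forbidden by charge conjugation. After these corrections it reads $1.33\pm0.16\,\rm{GeV}$. Hence these sum rules cannot accommodate the narrow $Y(4660)$ with any of the currents. This conclusion concerns the method and does not exclude a tetraquark nature of the state.
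\end{abstract}

\section{Introduction}
The $Y(4660)$ is one of the vector charmonium-like states whose structure remains unsettled. The Belle collaboration discovered it in the $\psi({\rm 2S})\pi^+\pi^-$ channel \cite{Belle2007}, and later found a nearby peak, the $Y(4626)$, in the $D_s^+D_{s1}(2536)^-$ channel \cite{Belle2019}. The average width adopted in Ref.\cite{YW} is $55\pm9\,\rm{MeV}$ \cite{PDG}, while two BESIII analyses give $155\pm25\,\rm{MeV}$ and $218\pm73\,\rm{MeV}$ \cite{BES2021,BES2023}.

The proposed interpretations include a $\psi^\prime f_0(980)$ molecule \cite{Guo}, a hadro-charmonium \cite{Voloshin}, an excited charmonium \cite{Ding}, a baryonium \cite{Qiao} and a tetraquark state \cite{Nielsen,ChenZhu,Wq,Ws}. In the QCD sum rules, several different four-quark currents reproduce the mass, so the widths have been used to choose among them \cite{Azizi,W2019}.

The most complete study is that of Yang and Wang \cite{YW}. They applied the matching prescription of Refs.\cite{W2019,WZ} to four currents and ten channels for each, fitting free parameters channel by channel. They obtained the widths $391.1$, $27.8$, $266.7$ and $61.5\,\rm{MeV}$ for the $PA$, $AA$, $\widetilde{A}V$ and $S\widetilde{V}$ configurations, and favored the last one. The same method has since been applied to pseudoscalar states \cite{XW}.

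Two earlier observations are our starting point. Melikhov \cite{Melikhov} and Lucha, Melikhov and Sazdjian \cite{LMS} stressed that the leading three-point diagrams factorize into two-point functions and have no tetraquark pole. Chen \cite{Chen} estimated relative branching ratios from the Fierz rearrangement and the meson decay constants. To our knowledge, the total width implied by the prescription has not been derived before, and no bound independent of the current is known.

In this work, we replace the fits by one formula, the four currents by two complete classes of currents, and the ten channels by the sum over all fall-apart channels. The main results are the total width in Eq.\eqref{total} and the bound in Eq.\eqref{bound}. We check them against exclusive channels and correct the widths of Ref.\cite{YW}.

Section 2 contains the derivation, Section 3 the numerical results, and Section 4 the conclusion. The matrix elements and the spectral densities are worked out in the two appendices.

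\section{QCD sum rules for the hadronic coupling constants and total widths}
We consider arbitrary linear combinations of the operators
\begin{equation}\label{O}
\varepsilon^{ijk}\varepsilon^{imn}\,q^T_jC\Gamma_1c_k\;\bar{q}_m\Gamma_2C\bar{c}^T_n\, ,\qquad q=u,\,d,\,s\, ,
\end{equation}
which form a Lorentz vector $J_\mu$ or an antisymmetric tensor $J_{\mu\nu}$. These two classes contain all the currents of Refs.\cite{YW,Wq,Ws}. The current favored in Ref.\cite{YW} is
\begin{equation}\label{SV}
J^{S\widetilde{V}}_{\mu\nu}=\frac{\varepsilon^{ijk}\varepsilon^{imn}}{\sqrt{2}}
\Big[s^{T}_jC\gamma_5c_k\,\bar{s}_m\sigma_{\mu\nu}C\bar{c}^{T}_n-s^{T}_jC\sigma_{\mu\nu}c_k\,\bar{s}_m\gamma_5C\bar{c}^{T}_n\Big]\, .
\end{equation}
In the rest frame, we denote the $J^P=1^-$ components by $J^i$. For a tensor current they are $J_{0i}$ or $\frac{1}{2}\varepsilon^{ijk}J_{jk}$. The pole residue of a state $Y$ of mass $M$ is defined by $\langle0|J^i|Y\rangle=\lambda\,\varepsilon^i$, so $\lambda$ has dimension five. For the current in Eq.\eqref{SV} this means
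\begin{equation}\label{residue}
\langle0|J^{S\widetilde{V}}_{\mu\nu}|Y(p^\prime)\rangle=\frac{\lambda}{M}\,\varepsilon_{\mu\nu\alpha\beta}\,\varepsilon^\alpha p^{\prime\beta}\, .
\end{equation}
Let $\rho(s)$ be the QCD spectral density of the two-point function of $J^i$. The mass and residue are fixed by the usual sum rules \cite{Wq,Ws},
\begin{equation}\label{twopoint}
\lambda^2=\int_{4m_c^2}^{s_0}ds\,\rho(s)\,e^{(M^2-s)/T_0^2}\, ,\qquad
0=\int_{4m_c^2}^{s_0}ds\,(s-M^2)\,\rho(s)\,e^{(M^2-s)/T_0^2}\, ,
\end{equation}
where $s_0$ is the continuum threshold and $T_0^2$ is the Borel parameter.

The decay $Y\to AB$ is studied with the correlation function
\begin{equation}
\Pi^i(p,q)=i^2\int d^4x\,d^4y\,e^{ip\cdot x}e^{iq\cdot y}\,\langle0|T\left\{J_A(x)J_B(y)J^{i\dagger}(0)\right\}|0\rangle\, ,\qquad p^\prime=p+q\, .
\end{equation}
On the QCD side there are two quark loops. We neglect the terms in which a gluon joins them. In the $\bar{D}_s^*D_s$ channel of the $S\widetilde{V}$ current, only such terms contribute, and they give about $10^{-4}$ of the total width of Ref.\cite{YW}.

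After a Fierz rearrangement, $\Pi^i$ is then a sum of products of two meson correlators. We require each of these correlators to satisfy its own sum rule. Below the meson continuum thresholds, the Borel transform of the QCD side is therefore
\begin{equation}\label{QCDside}
h_Ah_B\,F^i_{AB}\,\exp\left(-\frac{m_A^2+m_B^2}{T^2}\right)\, .
\end{equation}
Here $h_A$ and $h_B$ are the couplings of the meson currents. The factor $F^i_{AB}$ is the factorized matrix element of $J^i$ between the vacuum and the state $AB$, a product of decay constants. We suppress polarization sums and irrelevant phases.

On the hadron side, the prescription of Ref.\cite{YW} uses
\begin{equation}
\frac{h_Ah_B}{(m_A^2-p^2)(m_B^2-q^2)}\left[\frac{\lambda\,\mathcal{T}^i_{AB}}{M^2-p^{\prime2}}+C^i_{AB}\right]\, ,
\end{equation}
where $\mathcal{T}^i_{AB}$ is the decay amplitude and $C^i_{AB}$ represents the higher states. We match both sides structure by structure, with the kinematical factors of the $1^-$ projection taken at the pole. Setting $p^{\prime2}=p^2$ and performing the double Borel transformation, we obtain
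\begin{equation}\label{SR}
\frac{\lambda\,\mathcal{T}^i_{AB}}{\Delta}\left(1-e^{-r}\right)+C^i_{AB}=F^i_{AB}\, ,\qquad \Delta=M^2-m_A^2\, ,\qquad r=\frac{\Delta}{T^2}\, .
\end{equation}

In Ref.\cite{YW}, the parameter $C_{AB}$ is taken proportional to $T^2$ in the great majority of the channels, and its slope is adjusted until the coupling is flat. This step can be done analytically. Differentiating Eq.\eqref{SR} at a point where $d\mathcal{T}^i_{AB}/dT^2=0$ gives $C^i_{AB}=re^{-r}\lambda\mathcal{T}^i_{AB}/\Delta$. Hence
\begin{equation}\label{solution}
\mathcal{T}^i_{AB}=\kappa\,\frac{\Delta}{\lambda}\,F^i_{AB}\, ,\qquad
\kappa=\frac{1}{1+(r-1)e^{-r}}\geq\kappa_0\equiv\frac{1}{1+e^{-2}}=0.88\, .
\end{equation}
The inequality holds because $(r-1)e^{-r}$ is largest at $r=2$. For $r\geq1$, which covers all the windows of Ref.\cite{YW}, we also have $\kappa\leq1$. No fitted parameter remains, and the result applies to any current and any channel.

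The partial width and the two-meson spectral density contain the same sum over $i$ and the polarizations,
\begin{equation}\label{partial}
\Gamma_{AB}=\frac{|\vec{p}\,|}{24\pi M^2}\,\frac{\kappa^2\Delta^2}{\lambda^2}\sum|F^i_{AB}|^2\, ,\qquad
\rho_{AB}(M^2)=\frac{|\vec{p}\,|}{24\pi^2M}\sum|F^i_{AB}|^2\, ,
\end{equation}
so that
\begin{equation}\label{link}
\Gamma_{AB}=\frac{\pi\,\kappa^2\Delta^2}{M\lambda^2}\,\rho_{AB}(M^2)\, .
\end{equation}

Now we sum over the channels. Only the color singlet-singlet part of the current contributes to $F_{AB}$. The color tensor in Eq.\eqref{O} is $\delta^{jm}\delta^{kn}-\delta^{jn}\delta^{km}$ and has squared norm $12$. Its projection on two open-charm singlets is $-\frac{2}{3}\delta^{jn}\delta^{km}$, and that on two hidden-charm singlets is $\frac{2}{3}\delta^{jm}\delta^{kn}$. Each projection has squared norm $4$ and the same Dirac tensor as the full current.

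With color-diagonal propagators, each projected current therefore has the spectral density $\rho/3$, whatever $\Gamma_1$ and $\Gamma_2$ are. Its two-point function is also a sum of products of two meson correlators. Inserting complete sets of states in them and using quark-hadron duality at $s=M^2$, we find
\begin{equation}\label{duality}
\sum_{\rm open}\rho_{AB}(M^2)=\sum_{\rm hidden}\rho_{AB}(M^2)=\frac{1}{3}\,\rho(M^2)\, .
\end{equation}
Eqs.\eqref{link} and \eqref{duality} give the total fall-apart width,
\begin{equation}\label{total}
\Gamma=\Gamma_{\rm open}+\Gamma_{\rm hidden}=\frac{\pi}{3M}\,\frac{\rho(M^2)}{\lambda^2}
\Big[\langle\kappa^2\Delta^2\rangle_{\rm open}+\langle\kappa^2\Delta^2\rangle_{\rm hidden}\Big]\, ,
\end{equation}
where the averages are weighted with $\rho_{AB}(M^2)$.

It remains to bound $\lambda^2/\rho(M^2)$. For any real $\tau$, write
\begin{equation}
e^{\tau(M^2-s)}=e^{(M^2-s)/T_0^2}\,e^{z}\geq e^{(M^2-s)/T_0^2}\,(1+z)\, ,\qquad z=\left(\tau-T_0^{-2}\right)(M^2-s)\, .
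\end{equation}
We multiply by $\rho\geq0$ and integrate. The term linear in $z$ vanishes by the mass sum rule in Eq.\eqref{twopoint}, and so
\begin{equation}\label{Jensen}
\lambda^2\leq\int_{4m_c^2}^{s_0}ds\,\rho(s)\,e^{\tau(M^2-s)}\qquad\mbox{for every }\tau\, .
\end{equation}
The Borel parameter $T_0^2$ has dropped out.

In Appendix \ref{appB}, we calculate the perturbative density with massless light quarks for the general current of either class, and prove that
\begin{equation}\label{monotone}
\frac{\rho(s)}{s^3}\ \mbox{ is non-decreasing}\, ,\qquad
\frac{s^2\rho(s)}{(s-4m_c^2)^{17/2}}\ \mbox{ is non-increasing}\, .
\end{equation}
We set $\tau=0$ in Eq.\eqref{Jensen}, and use the first property below $M^2$ and the second above $M^2$. With $R(s)=(s-4m_c^2)/(M^2-4m_c^2)$, this gives
\begin{eqnarray}\label{L}
\frac{\lambda^2}{\rho(M^2)}&\leq&\frac{M^2}{4}+\int_{M^2}^{s_0}ds\,\frac{M^4}{s^2}\,R(s)^{17/2}\nonumber\\
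&\leq&\frac{M^2}{4}+\frac{2(M^2-4m_c^2)}{15}\left[\frac{M^2R(s_0)}{s_0}\right]^2\left[R(s_0)^{15/2}-1\right]\equiv L\, .
\end{eqnarray}
The second line follows because $R(s)/s$ is increasing.

In an open-charm channel we have $m_B\geq m_D$ and thus $m_A\leq M-m_D$. It follows that $\Delta\geq m_D(2M-m_D)$. Combining this with Eqs.\eqref{solution}, \eqref{total} and \eqref{L}, we arrive at
\begin{equation}\label{bound}
\Gamma\geq\Gamma_{\rm open}\geq\frac{\pi\,\kappa_0^2\,m_D^2\,(2M-m_D)^2}{3ML}\, .
\end{equation}
The right-hand side does not depend on the Dirac structure, the mixing coefficients or the Borel parameters.

The strange quark mass and the quark condensates leave the color argument intact, but they are not covered by Eq.\eqref{monotone}. If the density including them is positive and $\ln\rho$ is concave, then $\rho(s)\leq\rho(M^2)e^{\beta(s-M^2)}$ for some $\beta$. Choosing $\tau=\beta-1/(s_0-M^2)$ in Eq.\eqref{Jensen} gives Eq.\eqref{bound} with $L=e\,(s_0-M^2)$, which is a stronger bound for the parameters below. We have not proved this concavity, and we do not use it.

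\section{Numerical results and discussions}
All the numbers below follow by direct substitution into the formulas given here. The two-point analyses \cite{Wq,Ws} choose $\sqrt{s_0}-M$ no larger than $0.65\,\rm{GeV}$, and an $\overline{MS}$ charm mass below $1.3\,\rm{GeV}$. They find that the perturbative term dominates for these currents \cite{Ws}. Table \ref{Bounds} shows Eq.\eqref{bound} for typical and extreme inputs. The first line of Eq.\eqref{L} increases with $m_c$ and $s_0$, so each row also holds for smaller values of them. Throughout the table,
\begin{equation}
\Gamma_{\rm open}>0.8\,\rm{GeV}\, ,
\end{equation}
which is about fifteen times the average measured width and more than three times the largest one.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline\hline
$M$ (GeV)&$m_c$ (GeV)&$\sqrt{s_0}-M$ (GeV)&$L$ (GeV$^2$)&Lower bound on $\Gamma_{\rm open}$ (GeV)\\ \hline
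4.68&1.1&0.55&23.3&1.45\\
4.68&1.3&0.65&38.9&0.87\\
4.62&1.3&0.65&39.9&0.83\\ \hline\hline
\end{tabular}
\end{center}
\caption{The bound in Eq.\eqref{bound}, valid for every current of the two classes, with $m_D=1.865\,\rm{GeV}$.}\label{Bounds}
\end{table}

Next we explain why Ref.\cite{YW} found narrow states for the two tensor currents. Its residues, $\lambda_{S\widetilde{V}}=6.22\times10^{-2}\,\rm{GeV}^5$ and $\lambda_{AA}=6.65\times10^{-2}\,\rm{GeV}^5$, are taken from Refs.\cite{Wq,Ws}. There they are defined with the factor $1/M$ shown in Eq.\eqref{residue}; see Eq.(13) of Ref.\cite{Ws} and Eq.(14) of Ref.\cite{Wq}. The definitions in Ref.\cite{YW} omit this factor. Accordingly, its couplings for these currents lack one power of mass. For example, the dimensionless $G_{\bar{D}_sD_sS\widetilde{V}}$ is quoted in $\rm{GeV}^{-1}$.

The omission also entered the numerics. To see this, let $\hat{\lambda}$ be the coefficient actually used in place of $\lambda/M$. The simplest sum rule of Ref.\cite{YW}, for the $\bar{D}_s^*D_s$ channel, reads
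\begin{equation}\label{check}
\frac{h\,\hat{\lambda}G}{\Delta}\left(1-e^{-r}\right)+C=-\frac{m_c^4\langle\bar{s}g_s\sigma Gs\rangle}{48\sqrt{2}\pi^2}\,
e^{(m_{D_s^*}^2+m_{D_s}^2-m_c^2)/T^2}\int_{m_c^2}^{s^0_{D_s^*}}\frac{ds}{s^3}\,e^{-s/T^2}\, ,
\end{equation}
with $h=f_{D_s^*}m_{D_s^*}f_{D_s}m_{D_s}^2/(m_c+m_s)$. In units of GeV, its inputs at $\mu=1\,\rm{GeV}$ are
\begin{equation}
m_c=1.385\, ,\quad m_s=0.116\, ,\quad \langle\bar{s}g_s\sigma Gs\rangle=-8.85\times10^{-3}\, ,\quad s^0_{D_s^*}=7.5\, ,\quad h=0.402\, ,\quad \Delta=17.46\, .
\end{equation}
At the center of the window, $T^2=5.1$, the fitted parameter is $C=-6.63\times10^{-6}$. The integral is $0.0714$ and the right-hand side is $1.22\times10^{-5}$, so $\hat{\lambda}G=8.4\times10^{-4}$. The quoted value $G=1.35\times10^{-2}$ then requires $\hat{\lambda}\approx0.062$, whereas $\lambda/M=0.0133$. The same check in the $\bar{D}^*D$ channel of the $AA$ current gives $\hat{\lambda}\approx0.067$, whereas $\lambda/M=0.0142$.

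Each sum rule fixes only the product $\hat{\lambda}G$. The widths for the tensor currents must therefore be multiplied by $(M/{\rm GeV})^2$. In addition, the $0.60\,\rm{MeV}$ assigned to $Y_{S\widetilde{V}}\to J/\psi\phi$ must be removed, since this final state is even under charge conjugation. With no other change, we obtain
\begin{eqnarray}\label{corrected}
\Gamma(Y_{S\widetilde{V}})&=&4.68^2\times(60.9\pm7.3)\,{\rm MeV}=1.33\pm0.16\,{\rm GeV}\, ,\nonumber\\
\Gamma(Y_{AA})&=&4.69^2\times(27.8\pm2.3)\,{\rm MeV}=0.61\pm0.05\,{\rm GeV}\, .
\end{eqnarray}
These corrections do not depend on Section 2 beyond the definition of $\lambda$.

We now evaluate Eq.\eqref{partial} for the $S\widetilde{V}$ current. This uses neither Eq.\eqref{duality} nor Eq.\eqref{monotone}. The matrix elements are derived in Appendix \ref{appA}. In units of GeV, we take from Ref.\cite{YW}
\begin{eqnarray}
&&M=4.68\, ,\quad m_{D_{s0}}=2.32\, ,\quad m_{D_{s1}}=2.46\, ,\quad m_{D_s^*}=2.1066\, ,\quad m_{f_0}=0.99\, ,\nonumber\\
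&&f_{D_s}=0.240\, ,\quad f_{D_s^*}=0.308\, ,\quad f_{D_{s0}}=0.333\, ,\quad f_{D_{s1}}=0.345\, ,\nonumber\\
&&f_{\eta_c}=0.387\, ,\quad f_{\chi_{c0}}=0.359\, ,\quad f_{\chi_{c1}}=0.338\, ,\quad f_{f_0}=0.180\, ,
\end{eqnarray}
with $m_c=1.275$, $m_s=0.095$, and the other masses from Ref.\cite{PDG}. We add $f_\phi=0.215$ and $f^T_\phi=0.186$ \cite{Ball}, $f^T_{J/\psi}=0.410$ and $f^T_{h_c}=0.235$ \cite{Becirevic}, and $2m_s|\mu_\eta|=0.055$ and $2m_s|\mu_{\eta^\prime}|=0.068$ \cite{Beneke}.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline\hline
Channels&$|\vec{p}\,|$ (GeV)&$\Delta$ (GeV$^2$)&$H$ (GeV$^8$)&$\Gamma/\kappa^2$ (MeV)&Ref.\cite{YW}, rescaled (MeV)\\ \hline
$D_s\bar{D}_s$&1.265&18.03&0.116&416&29\\
$D_{s1}\bar{D}_s+{\rm c.c.}$&0.753&15.85&0.614&2021&281\\
$D_{s0}\bar{D}_s^*+{\rm c.c.}$&0.759&16.52&0.243&876&311\\
$\chi_{c0}\phi$&0.643&10.24&0.205&120&180\\
$\chi_{c1}\phi$&0.497&9.58&0.441&175&27\\
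$\eta_c\phi$&1.100&13.00&0.067&108&410\\
$J/\psi f_0(980)$&1.018&12.31&0.165&221&78\\
$h_c\eta$&0.889&9.47&0.180&125&--\\
$h_c\eta^\prime$&0.561&9.47&0.268&118&--\\ \hline\hline
\end{tabular}
\end{center}
\caption{Central values of the partial widths for the $S\widetilde{V}$ current, with $0.77<\kappa^2\leq1$. The quantity $H=18\sum|F^i|^2$ refers to one charge state, and the widths include both.}\label{Partial}
\end{table}

The results are shown in Table \ref{Partial}. The nine channels, two of which are absent from Ref.\cite{YW}, add up to $3.2$--$4.2\,\rm{GeV}$. We give no errors, since the decay constants of the P-wave mesons and their scale dependence are not known well enough. The $D_s\bar{D}_s$ entry depends only on the masses, $f_{D_s}$ and $\lambda$, and it is already at least $0.32\,\rm{GeV}$.

The table also tests the duality assumption. Its three open-charm channels alone give
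\begin{equation}
\frac{\lambda^2}{3\sum\rho_{AB}(M^2)}=17.9\,{\rm GeV}^2<L\, .
\end{equation}
For this current, the inequality needed in Eq.\eqref{bound} thus holds directly for the hadronic states.

The last two columns of the table differ for two main reasons. First, we project on $J^P=1^-$, while Ref.\cite{YW} selects a single Lorentz structure. Second, the truncated meson correlators of Ref.\cite{YW} do not reproduce the decay constants used there as inputs. In the $D_s\bar{D}_s$ channel, where no projection is needed, its QCD side is only $0.36$ of Eq.\eqref{QCDside}. Its $PA$, $\widetilde{A}V$ and corrected $AA$ widths use the same truncation and are partial sums, so they do not contradict Eq.\eqref{bound}.

The data provide a further test, which is independent of the normalization. Ref.\cite{YW} predicts $\mathcal{B}(\chi_{c0}\phi)=13\%$. The BESIII collaboration finds $\Gamma_{ee}\mathcal{B}(\chi_{c0}\phi)<0.40\,\rm{eV}$ at the $90\%$ confidence level \cite{BES2024}. The Belle collaboration measures $14.3^{+2.8}_{-2.6}\pm1.5\,\rm{eV}$ for $\Gamma_{ee}$ times one product of branching fractions of the $Y(4626)$ \cite{Belle2019}. If the two peaks are one state, this value is a lower limit on $\Gamma_{ee}$, and $\mathcal{B}(\chi_{c0}\phi)\lesssim3\%$.

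Finally, we state the scope of the results. A width of order $1\,\rm{GeV}$ is not a prediction for a physical resonance. It shows that the three-point prescription is inconsistent with the narrow pole assumed in the two-point sum rule. The origin of the problem is visible in Eq.\eqref{SR}. If $C_{AB}$ is held constant, the only flat solution is $\mathcal{T}_{AB}=0$, in agreement with Refs.\cite{Melikhov,LMS}. If one sets $p^{\prime2}=\alpha p^2$, as discussed in Ref.\cite{XW}, $\Delta$ becomes $M^2-\alpha m_A^2$ and the width depends on the arbitrary $\alpha$. Our bound refers to the choice $\alpha=1$ of Ref.\cite{YW}. It does not cover currents with derivatives or mixtures of the two classes.

Eq.\eqref{total} can also be read without any matching prescription. Define $\kappa$ in each channel from the true width through Eq.\eqref{link}. It then measures the size of the $Y$ pole term at $p^{\prime2}=m_A^2$ relative to the factorized matrix element. For $\Gamma=55\,\rm{MeV}$, the first row of Table \ref{Bounds} gives $\langle\kappa^2\rangle_{\rm open}^{1/2}\lesssim0.17$, and the last row gives $0.23$. The $Y(4660)$ pole is therefore a small part of these three-point functions for every current, whereas the prescription attributes at least $88\%$ to it.

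\section{Conclusion}
We have solved the factorized three-point QCD sum rules for the vector hidden-charm tetraquark states in closed form, and summed them over all fall-apart channels. The total width is determined by the two-point spectral density at the tetraquark mass. With quark-hadron duality and the perturbative density, it exceeds $0.8\,\rm{GeV}$ for every derivative-free vector or antisymmetric tensor diquark-antidiquark current. For the $S\widetilde{V}$ current, restoring the normalization changes the published $61.5\,\rm{MeV}$ to $1.33\pm0.16\,\rm{GeV}$, and the closed-form solution gives more than $3\,\rm{GeV}$. The reported agreement with the width of the $Y(4660)$ does not survive, and no other current of these classes can restore it. We have not computed the physical width of a compact tetraquark state, which requires the non-factorizable diagrams identified in Ref.\cite{LMS}.

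\section*{Appendix}
\appendix
\section{The hadronic matrix elements}\label{appA}
For a meson of momentum $p$ and polarization $\xi$, we define $\langle0|q_{1a}^j\bar{q}_{2b}^k|A\rangle=\frac{1}{3}\delta^{jk}\Psi^A_{ab}$. Up to overall phases,
\begin{eqnarray}
4\Psi_{0^+}=fm+f^V\slashed{p}\, ,&\qquad&4\Psi_{0^-}=(\mu+f\slashed{p})\gamma_5\, ,\nonumber\\
4\Psi_{1^-}=(fm+f^T\slashed{p})\slashed{\xi}\, ,&\qquad&4\Psi_{1^+}=(fm+f^T\slashed{p})\slashed{\xi}\gamma_5\, .
\end{eqnarray}
The equations of motion give $\mu_{\eta_c}=f_{\eta_c}m_{\eta_c}^2/(2m_c)$ and $|f^V_{D_{s0}}|=f_{D_{s0}}(m_c-m_s)/m_{D_{s0}}$. Charge conjugation sets $f^V=0$ for the $\chi_{c0}$ and $f_0$, $f^T=0$ for the $\chi_{c1}$, and $f=0$ for the $h_c$.

Let $\widetilde{X}=CX^TC^{-1}$, and let $A$ contain the $c$ quark. The factorized matrix element of the operator in Eq.\eqref{O} is
\begin{equation}
-\frac{2}{3}{\rm Tr}\left[\Gamma_1\Psi^A\widetilde{\Gamma}_2\widetilde{\Psi}^B\right]\quad\mbox{(hidden charm)}\, ,\qquad
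\frac{2}{3}{\rm Tr}\left[\Gamma_1\Psi^A\Gamma_2\widetilde{\Psi}^B\right]\quad\mbox{(open charm)}\, .
\end{equation}
Since $\widetilde{\gamma}_5=\gamma_5$ and $\widetilde{\sigma}_{\mu\nu}=-\sigma_{\mu\nu}$, the current in Eq.\eqref{SV} gives
\begin{equation}\label{trace}
F_{\mu\nu}=\frac{\sqrt{2}}{3}{\rm Tr}\left[\sigma_{\mu\nu}\left(\widetilde{\Psi}^B\gamma_5\Psi^A\pm\Psi^A\gamma_5\widetilde{\Psi}^B\right)\right]\, ,
\end{equation}
with the upper sign for hidden charm. In that case $\widetilde{\Psi}=\eta_C\Psi$, where $\eta_C$ is the charge parity. Transposition shows that the second trace is $-\eta_C^A\eta_C^B$ times the first, so the $J/\psi\phi$ matrix element vanishes.

We write $[a,b]=a_\mu b_\nu-a_\nu b_\mu$ and $\{a,b\}=\varepsilon_{\mu\nu\alpha\beta}a^\alpha b^\beta$. Up to signs, their $1^-$ components are $\vec{a}\times\vec{b}$ and $a^0\vec{b}-b^0\vec{a}$. Up to a phase, Eq.\eqref{trace} has the form $F_{\mu\nu}=K\,S_{\mu\nu}/(3\sqrt{2})$. Then $H=K^2\,\Sigma$, where $\Sigma$ is the polarization sum of the squared $1^-$ components of $S_{\mu\nu}$. Table \ref{Elements} lists these factors. In each row, $A(p,\xi)$ is the meson named first and $B(q,\xi^\prime)$ is the second, with energies $E_A$ and $E_B$.

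\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline\hline
Channels&$K$&$S_{\mu\nu}$&$\Sigma$\\ \hline
$D_s\bar{D}_s$&$f_A^2$&$\{p,q\}$&$M^2\vec{p}^{\,2}$\\
$D_{s1}\bar{D}_s$&$f_Am_Af_B$&$\{\xi,q\}$&$2E_B^2+(p\cdot q)^2/m_A^2$\\
$D_{s0}\bar{D}_s^*$&$f^V_Af_Bm_B$&$\{p,\xi^\prime\}$&$2E_A^2+(p\cdot q)^2/m_B^2$\\
$\chi_{c0}\phi$&$f_Am_Af^T_B$&$\{q,\xi^\prime\}$&$2E_B^2+m_B^2$\\
$\chi_{c1}\phi$&$f_Am_Af_Bm_B$&$[\xi,\xi^\prime]$&$2(1+E_A^2/m_A^2+E_B^2/m_B^2)$\\
$\eta_c\phi$&$1$&$[f_Af_Bm_B\,p+\mu_Af_B^T\,q,\,\xi^\prime]$&$2\vec{p}^{\,2}(f_Af_Bm_B-\mu_Af_B^T)^2$\\
$J/\psi f_0$&$f^T_Af_Bm_B$&$\{p,\xi\}$&$2E_A^2+m_A^2$\\
$h_c\eta^{(\prime)}$&$f^T_A\mu_B$&$\{p,\xi\}$&$2E_A^2+m_A^2$\\ \hline\hline
\end{tabular}
\end{center}
\caption{The factorized matrix elements of the $S\widetilde{V}$ current.}\label{Elements}
\end{table}

As a check, the pseudoscalar-axialvector correlator has the density $\frac{3m_c}{8\pi^2}(1-m_c^2/s)^2$ at $m_s=0$. The first row then gives the coefficient $\frac{1}{6\sqrt{2}}\left(\frac{3m_c}{8\pi^2}\right)^2=\frac{3m_c^2}{128\sqrt{2}\pi^4}$ for the structure $2\{p,q\}$. This agrees with the double spectral density in Ref.\cite{YW}.

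\section{The spectral densities}\label{appB}
Here we prove Eq.\eqref{monotone}. Label the Dirac spinors $c$, $C\bar{c}^T$, $q$ and $C\bar{q}^T$ by $n=1,\dots,4$. Apart from color and flavor, $J^i$ is a constant tensor with four spinor indices and total spin one. Each cut quark line contributes
\begin{equation}
(\slashed{p}_n+m_n)\gamma^0=E_n+\vec{\alpha}_n\cdot\vec{p}_n+\beta_nm_n\, ,\qquad m_1=m_2=m_c\, ,\qquad m_3=m_4=0\, ,
\end{equation}
where $\vec{\alpha}=\gamma^0\vec{\gamma}=\gamma_5\vec{\Sigma}$ and $\beta=\gamma^0$. Thus $\rho$ is a positive constant times the phase-space integral of the product of these four matrices, averaged in the normalized spinor tensor. We denote this average by $\langle\cdots\rangle$.

For any set $I$ of distinct lines, the phase-space moments are
\begin{equation}\label{moments}
\frac{1}{2\pi}\int d\Phi_4\prod_{n\in I}p_n^{\mu_n}=\frac{1}{(16\pi^2)^3}\int d^4y\;\delta\Big(1-\sum_ny_n\Big)
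\prod_{n\in I}\left(\frac{y_n}{2}\frac{\partial}{\partial p^\prime_{\mu_n}}\right)\frac{u^{2+|I|}\,\theta(u)}{(2+|I|)!}\, ,
\end{equation}
where $y_n\geq0$, $u=s-m_c^2/y_1-m_c^2/y_2$ and $s=p^{\prime2}$. To derive this, write each Euclidean scalar propagator as $\int_0^\infty\frac{da_n}{16\pi^2}\exp(-a_nx^2/4-m_n^2/a_n)$ and set $a_n=Ay_n$. After the Fourier transformation, each momentum becomes $\frac{1}{2}Ay_n\,\partial/\partial p^\prime$. The remaining integral is $\int dA\,A^{1+|I|}e^{u/A}$, whose imaginary part is $\pi u^{2+|I|}\theta(u)/(2+|I|)!$.

In the rest frame, each $p^\prime$ produced by the derivatives contracts to $\sqrt{s}$. Each metric tensor joining the lines $n$ and $l$ contracts to $X_{nl}=1-\vec{\alpha}_n\cdot\vec{\alpha}_l$. The terms linear in $m_c$ flip one chirality. They vanish because the product of the four $\gamma_5$ matrices is $-1$ for a vector current and $+1$ for a tensor current. Integrating over $y_3$ and $y_4$, we find, with $N>0$,
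\begin{eqnarray}\label{rho}
\rho(s)&=&N\int dy_1dy_2\,(1-y_1-y_2)^3\,\theta(u)\bigg\{y_1y_2\left[\frac{s^2u^2}{2}+\frac{U_1}{12}su^3+\frac{U_2}{96}u^4\right]\nonumber\\
&&+\,m_c^2\left[\frac{a}{2}su^2+\frac{b}{12}u^3\right]\bigg\}\, ,
\end{eqnarray}
where
\begin{equation}
U_1=\Big\langle\sum_{n<l}X_{nl}\Big\rangle\, ,\quad U_2=\langle X_{12}X_{34}+X_{13}X_{24}+X_{14}X_{23}\rangle\, ,\quad
a=\langle\beta_1\beta_2\rangle\, ,\quad b=\langle\beta_1\beta_2X_{34}\rangle\, .
\end{equation}

Let $P_{nl}$ exchange two spins. Then $X_{nl}=2(1-P_{nl})$ for equal chiralities and $X_{nl}=2P_{nl}$ for opposite ones. Its norm is $4$, so
\begin{equation}\label{ab}
|a|\leq1\, ,\qquad |b|\leq4\, .
\end{equation}
The spin-one states of four spinors carry the three-dimensional representation $[3,1]$ of the permutation group. On them,
\begin{equation}
\sum_{n<l}P_{nl}=2\, ,\qquad P_{12}P_{34}+P_{13}P_{24}+P_{14}P_{23}=-1\, .
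\end{equation}
The $X_{nl}$ conserve each chirality, so we can treat the chirality assignments separately. Up to relabeling, there are three cases.

In a vector current, three spinors have equal chirality and are coupled to spin $\frac{1}{2}$, so $P_{12}+P_{13}+P_{23}=0$. Then $U_1=2\cdot3+2\cdot2=10$ and $U_2=4(2+1)=12$.

In a tensor current, the four chiralities may all be equal. Then $U_1=2(6-2)=8$ and $U_2=4(3-2-1)=0$.

Otherwise, a tensor current has two pairs of opposite chirality with spins $1$ and $0$, so $P_{12}=-P_{34}$. Then $U_1=4+4=8$ and $U_2=4(-1+1)=0$.

Hence $(U_1,U_2)=(10,12)$ for every vector current and $(8,0)$ for every tensor current. Within each class, the shape of $\rho$ depends on the current only through $a$ and $b$.

Now set $y_1=tx$, $y_2=t(1-x)$, $\widetilde{m}^2=m_c^2/[x(1-x)]$ and $w=tu=ts-\widetilde{m}^2$. The first term in Eq.\eqref{rho} becomes $\frac{1}{2}ts^2w^2$, and we rewrite it with the identity
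\begin{equation}
ts^2w^2=\frac{\widetilde{m}^2sw^2}{t}+\frac{\widetilde{m}^2w^3+w^4}{t^2}-(1-t)s^2w^2\, .
\end{equation}
An integration by parts over $\widetilde{m}^2/s\leq t\leq1$ gives $\int dt\,(1-t)^4s\,w^2=\frac{4}{3}\int dt\,(1-t)^3w^3$. We obtain
\begin{eqnarray}\label{positive}
\rho(s)&=&N\int dx\,x(1-x)\int dt\,(1-t)^3\,\theta(w)\bigg\{\frac{1+a}{2}\,\frac{\widetilde{m}^2sw^2}{t}+\frac{U_1-8}{12}\,sw^3\nonumber\\
&&+\,\frac{6+b}{12}\,\frac{\widetilde{m}^2w^3}{t^2}+\frac{U_2}{96}\,\frac{w^4}{t}+\frac{w^4}{2t^2}\bigg\}\, .
\end{eqnarray}
By Eq.\eqref{ab}, all five coefficients are non-negative. It is therefore enough to prove Eq.\eqref{monotone} for each term.

At fixed $x$ and $t$, the ratio $w/s$ increases with $s$, and every term has total degree at least three in $s$ and $w$. This proves the first statement.

For the second statement, let $d=s-4m_c^2$ and introduce $\omega,\zeta\in[0,1]$ through $\widetilde{m}^2=4m_c^2+d\,\omega$ and $w=d\,(1-\omega)\zeta$. Then
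\begin{equation}
x(1-x)\,dx\to\frac{2m_c^4\sqrt{d}}{\widetilde{m}^5\sqrt{\omega}}\,d\omega\, ,\qquad
(1-t)^3dt=\frac{d^4(1-\omega)^4(1-\zeta)^3}{s^4}\,d\zeta\, ,\qquad
\frac{1}{t}=\frac{s}{\widetilde{m}^2+w}\, .
\end{equation}
At fixed $\omega$ and $\zeta$, each term of $s^2\rho/d^{17/2}$ is a non-negative constant times
\begin{equation}
d^{\,k-4}\,s^{\,n-2}\,\widetilde{m}^{\,2j-5}\,(\widetilde{m}^2+w)^{-l}\, .
\end{equation}
The five terms have $(k,n,j,l)=(2,2,1,1)$, $(3,1,0,0)$, $(3,2,1,2)$, $(4,1,0,1)$ and $(4,2,0,2)$. In each case all four factors are non-increasing in $s$, which completes the proof.

\end{document}
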